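\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Normal approximation of the likelihood ratio statistic]{A short proof of
normal approximation for the likelihood ratio statistic under convex constraints}
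\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Sen and Shen proved a total variation bound for the normal approximation of
the log-likelihood ratio statistic for testing a point against a closed convex
set in the Gaussian sequence model. We give a short, self-contained proof of a
stronger bound: under the null and under every alternative, the distance to the
normal law is at most $4/\sigma$, where $\sigma$ is the standard deviation of the
statistic. Their inequality follows, with half the constant. The proof rests on
one formula for $\sigma^2$, which controls both the approximation error and the
size of $\sigma$, and it needs neither a second-order Poincar\'e inequality nor a
Hermite expansion. Their power expansion is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The likelihood ratio test}

Suppose that we observe $Y=\mu+\xi$, with $\xi$ standard Gaussian in $\R^n$, and
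wish to test
\begin{align*}
H_0:\mu=\mu_0\qquad\text{against}\qquad H_1:\mu\in K
\end{align*}
for a closed convex set $K\subset\R^n$ containing $\mu_0$. Write $\Pi_K$ for the
metric projection onto $K$, so that $\hat\mu_K\equiv\Pi_K(Y)$ is the least
squares estimator. The likelihood ratio test (LRT) is based on the log-likelihood
ratio statistic (LRS)
\begin{align*}
T(Y)\equiv\norm{Y-\mu_0}^2-\norm{Y-\Pi_K(Y)}^2,
\end{align*}
whose mean and variance under $\mu$ we denote by $m_\mu$ and $\sigma_\mu^2$. We
exclude the case $K=\{\mu_0\}$, in which $T$ vanishes identically.

The main theorem of Han, Sen and Shen \cite[Theorem 3.1]{HSS} states that under
$H_0$,
\begin{align}\label{eq:hss}
\dtv\bigg(\frac{T(Y)-m_{\mu_0}}{\sigma_{\mu_0}},\mathcal N(0,1)\bigg)
\le\frac{8\sqrt{\E_{\mu_0}\norm{\hat\mu_K-\mu_0}^2}}
{2\norm{\E_{\mu_0}\hat\mu_K-\mu_0}^2+\norm{\E_{\mu_0}J_{\hat\mu_K}}_F^2},
\end{align}
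where $J_{\hat\mu_K}$ is the Jacobian of $\Pi_K$ at $Y$. This inequality
underlies their analysis of the size and power of the LRT.

\subsection{Normal approximation from one variance formula}

The proof of \eqref{eq:hss} in \cite{HSS} has three parts. A lemma of Chatterjee
\cite[Lemma 5.3]{Cha} reduces the problem to the variance of a Stein kernel. The
kernel is then differentiated under its two integrals, and the resulting
Jacobians at correlated points are estimated. Finally, $\sigma_{\mu_0}$ is
bounded from below by a separate argument with Hermite polynomials.

The proof given here works with a single object. Realize $\xi$ as the value at
time one of a Brownian motion $B$, and let
$M_t\equiv\E[\nabla T(\mu+\xi)\mid B_t]$. A classical covariance identity gives
\begin{align}\label{eq:intro_var}
\sigma_\mu^2=\int_0^1\E\norm{M_t}^2\dd t,
\end{align}
and expresses the error in Stein's method through the inner products
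$\iprod{M_t}{M_1}$. The key observation is that, once we condition on $B_t$, such
an inner product is a Lipschitz function of the remaining noise, with mean
$\norm{M_t}^2$ and Lipschitz constant $2\norm{M_t}$. Its variance is therefore at
most a constant times \emph{the integrand in} \eqref{eq:intro_var}. One power of
$\sigma_\mu$ cancels, leaving
\begin{align}\label{eq:intro_main}
\dtv\bigg(\frac{T(Y)-m_\mu}{\sigma_\mu},\mathcal N(0,1)\bigg)
\le\frac{4}{\sigma_\mu}\qquad\text{for every }\mu\in\R^n.
\end{align}
The numerator and denominator of \eqref{eq:hss} then come from applying Jensen's
and Bessel's inequalities to the same integrand. No derivative of the Stein
kernel is computed, and the Jacobian enters only because it appears in the
statement.

\subsection{Related literature}

The closest earlier argument is that of Chatterjee \cite{Cha}, who combined
Stein's equation \cite{Ste} with Gaussian interpolation and the Poincar\'e
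inequality. We keep these three ingredients, and prove each of them below. His
second-order Poincar\'e inequality was extended in \cite{NPR,Vid}, and applied to
projections onto convex sets by Goldstein, Nourdin and Peccati \cite{GNP}, whose
argument \cite{HSS} adapts. Kabluchko \cite{Kab} recently revisited this method
for functions with Lipschitz gradient, and reproved the qualitative limit theorem
for cones by Laplace transforms.

The covariance identity we use is the one associated with the Clark--Ocone
formula; see \cite{HP,BGH} for identities of this kind. We derive it by the
rotation argument of Maurey and Pisier \cite{Pis}. Privault and Torrisi \cite{PT}
used the Clark--Ocone representation within Stein's method, and Eldan, Mikulincer
and Zhai \cite{EMZ} obtained central limit theorems from the concentration of a
martingale integrand.

The contribution of this note is the conditional variance estimate
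\eqref{eq:key} and the shorter route to \eqref{eq:hss} that it opens. For a
function $f$ with $L$-Lipschitz gradient and $\var f(\xi)=\sigma^2$, the argument
of \cite{Cha,GNP,HSS} gives an error of order
$L(\E\norm{\nabla f(\xi)}^2)^{1/2}/\sigma^2$. Ours gives $L/\sigma$, which is
never larger. We are not aware of an earlier statement of this bound.

\subsection{Organization}

Section \ref{sec:prelim} proves three standard lemmas. The results are stated in
Section \ref{sec:theory} and proved in Section \ref{sec:proofs}. A reader
interested only in \eqref{eq:hss} can stop after Section \ref{sec:proof_main}.

\subsection{Notation}

We write $\norm{\cdot}$ and $\norm{\cdot}_F$ for the Euclidean and Frobenius
norms. The letter $Z$ denotes a standard normal variable, with density $\varphi$
and distribution function $\Phi$. Throughout, $(B_t)_{0\le t\le1}$ is a standard
Brownian motion in $\R^n$ and $\xi=B_1$; no stochastic calculus is used. The
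Kolmogorov distance is denoted by $d_{\mathrm{Kol}}$, and
\begin{align*}
\dtv(W,Z)\equiv\sup_{A\text{ Borel}}\abs{\Prob(W\in A)-\Prob(Z\in A)}
=\sup_h\abs{\E h(W)-\E h(Z)},
\end{align*}
where the last supremum is over continuous $h:\R\to[0,1]$.

A function $f:\R^n\to\R$ is \emph{admissible} if it is locally Lipschitz and its
gradient, which exists almost everywhere, has at most polynomial growth. Gaussian
integration by parts, $\E[\xi f(\xi)]=\E\nabla f(\xi)$, holds for such $f$.

\section{Preliminaries: metric projection and Gaussian identities}\label{sec:prelim}

The only geometric input is that $\Pi_K$ is $1$-Lipschitz.

\begin{lemma}\label{lem:grad}
$T$ is differentiable with $\nabla T(y)=2(\Pi_K(y)-\mu_0)$. In particular,
$\nabla T$ is $2$-Lipschitz.
\end{lemma}

\begin{proof}
We have $T(y)=\max_{\nu\in K}\{2\iprod{y-\mu_0}{\nu-\mu_0}-\norm{\nu-\mu_0}^2\}$,
with maximizer $\Pi_K(y)$. Hence
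\begin{align*}
2\iprod{u}{\Pi_K(y)-\mu_0}\le T(y+u)-T(y)\le2\iprod{u}{\Pi_K(y+u)-\mu_0},
\end{align*}
and the outer terms differ by at most $2\norm{u}^2$.
\end{proof}

Since $K\ne\{\mu_0\}$, it follows that $T$ is not constant, so $\sigma_\mu>0$ for
all $\mu$.

For an admissible $f$ and $0<t<1$, put
\begin{align}\label{eq:M}
G_t(x)\equiv\E\nabla f(x+\sqrt{1-t}\,\xi),\qquad
M_t\equiv G_t(B_t)=\E[\nabla f(\xi)\mid B_t].
\end{align}

\begin{lemma}\label{lem:cov}
For admissible $f$ and $g$,
\begin{align}\label{eq:cov}
\cov\big(f(\xi),g(\xi)\big)=\int_0^1\E\iprod{M_t}{\nabla g(\xi)}\dd t.
\end{align}
Taking $g=f$ and using Jensen's inequality gives
\begin{align}\label{eq:var}
\var f(\xi)=\int_0^1\E\norm{M_t}^2\dd t\le\E\norm{\nabla f(\xi)}^2.
\end{align}
\end{lemma}

\begin{proof}
Let $\xi'$ be standard Gaussian and independent of $B$. The vectors
$\xi_\theta\equiv\xi\cos\theta+\xi'\sin\theta$ and
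$\eta_\theta\equiv\mathrm{d}\xi_\theta/\mathrm{d}\theta$ are independent standard
Gaussians, and $\xi=\xi_\theta\cos\theta-\eta_\theta\sin\theta$. The covariance
equals $\E[g(\xi)(f(\xi_0)-f(\xi_{\pi/2}))]$, which is
\begin{align*}
-\int_0^{\pi/2}\E\big[g(\xi)\iprod{\nabla f(\xi_\theta)}{\eta_\theta}\big]\dd\theta
=\int_0^{\pi/2}\E\iprod{\nabla f(\xi_\theta)}{\nabla g(\xi)}\sin\theta\dd\theta
\end{align*}
by integration by parts in $\eta_\theta$. (The chain rule applies because, by
Fubini's theorem, $f$ is almost surely differentiable at $\xi_\theta$ for almost
every $\theta$.) Substitute $t=\cos\theta$. The pair $(\xi_\theta,\xi)$ has the
law of $(B_t+\sqrt{1-t}\,\xi',B_1)$, and averaging over $\xi'$ yields
\eqref{eq:cov}.
\end{proof}

The inequality in \eqref{eq:var} is the Gaussian Poincar\'e inequality. By
scaling, it holds for $\mathcal N(0,sI)$ with an extra factor $s$ on the right.

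\begin{lemma}\label{lem:stein}
For continuous $h:\R\to[0,1]$, there is $\psi\in C^1(\R)$ with
$\abs{\psi'}\le1$ and $\psi'(x)-x\psi(x)=h(x)-\E h(Z)$.
\end{lemma}

\begin{proof}
With $p\equiv\E h(Z)$, the equation is solved by
\begin{align*}
\psi(x)\equiv\frac1{\varphi(x)}\int_x^\infty(p-h)\varphi
=-\frac1{\varphi(x)}\int_{-\infty}^x(p-h)\varphi.
\end{align*}
Use the first form for $x\ge0$ and the second for $x<0$. As $p-1\le p-h\le p$ and
$\abs{x}\int_{\abs{x}}^\infty\varphi\le\varphi(x)$, we get
$p-1\le x\psi(x)\le p$. Thus $h-1\le\psi'\le h$.
\end{proof}

\section{Theory}\label{sec:theory}

\subsection{Normal approximation}

The main result is the following; its proof is in Section \ref{sec:proof_main}.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be closed and convex, with $\mu_0\in K\ne\{\mu_0\}$. For every
$\mu\in\R^n$ and $Y=\mu+\xi$,
\begin{align}\label{eq:main}
\dtv\bigg(\frac{T(Y)-m_\mu}{\sigma_\mu},\mathcal N(0,1)\bigg)\le\frac4{\sigma_\mu}.
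\end{align}
Moreover,
\begin{align}\label{eq:compare}
\frac4{\sigma_{\mu_0}}\le\frac{4\sqrt{\E_{\mu_0}\norm{\hat\mu_K-\mu_0}^2}}
{2\norm{\E_{\mu_0}\hat\mu_K-\mu_0}^2+\norm{\E_{\mu_0}J_{\hat\mu_K}}_F^2}.
\end{align}
In particular, \eqref{eq:hss} holds, with $4$ in place of $8$.
\end{theorem}

The LRS is thus asymptotically normal whenever its variance diverges. The order
$1/\sigma_\mu$ is already attained when $K$ is a $k$-dimensional subspace: under
$H_0$ the LRS is then $\chi^2_k$, with variance $2k$ and distance of order
$k^{-1/2}$ from the normal law.

Inequality \eqref{eq:main} is a case of a general fact, proved in Section
\ref{sec:proof_general}.

\begin{proposition}\label{prop:general}
Let $f:\R^n\to\R$ be differentiable with $L$-Lipschitz gradient, and suppose that
$\sigma^2\equiv\var f(\xi)>0$. Then
\begin{align*}
\dtv\bigg(\frac{f(\xi)-\E f(\xi)}{\sigma},\mathcal N(0,1)\bigg)\le\frac{2L}{\sigma}.
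\end{align*}
\end{proposition}

\begin{remark}
Composite nulls need no further work. For nonempty closed convex sets $K_0$ and
$K$, the statistic $\norm{y-\Pi_{K_0}(y)}^2-\norm{y-\Pi_K(y)}^2$ has the
$4$-Lipschitz gradient $2(\Pi_K-\Pi_{K_0})$. If its standard deviation is
$\sigma>0$, then Proposition \ref{prop:general} and \eqref{eq:var} bound its
distance from normality by
$8/\sigma\le16(\E\norm{\hat\mu_K-\hat\mu_{K_0}}^2)^{1/2}/\sigma^2$. This recovers
\cite[Proposition 5.1]{HSS}.
\end{remark}

\subsection{Power characterization}

Fix $\alpha\in(0,1)$ and an interval $\mathcal A$ with
$\Prob(Z\in\mathcal A)=1-\alpha$. Let $\Psi(Y)$ be the indicator that
$(T(Y)-m_{\mu_0})/\sigma_{\mu_0}\notin\mathcal A$, and set
$w\equiv(m_\mu-m_{\mu_0})/\sigma_{\mu_0}$. Because \eqref{eq:main} holds away
from the null, it immediately gives a power formula for every alternative:
\begin{align*}
\bigg\lvert\E_\mu\Psi(Y)-\Prob\Big(w+\frac{\sigma_\mu}{\sigma_{\mu_0}}Z\notin\mathcal A\Big)\bigg\rvert
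\le\frac4{\sigma_\mu}.
\end{align*}

The expansion in \cite[Theorem 3.2]{HSS} compares the power instead with
$\Delta(w)\equiv\Prob(w+Z\notin\mathcal A)$. We include it for completeness. The
proof in Section \ref{sec:proof_power} is a condensed form of the one in
\cite{HSS}. Define
\begin{align*}
\err\equiv d_{\mathrm{Kol}}\bigg(\frac{T(\mu_0+\xi)-m_{\mu_0}}{\sigma_{\mu_0}},Z\bigg),
\qquad
\varepsilon\equiv1\wedge\frac{\norm{\mu-\mu_0}}{\abs{m_\mu-m_{\mu_0}}\vee\sigma_{\mu_0}},
\end{align*}
and $\mathscr L(x)\equiv x\sqrt{1\vee\log(1/x)}$, with $\mathscr L(0)\equiv0$.
Theorem \ref{thm:main} gives $\err\le4/\sigma_{\mu_0}$.

\begin{theorem}\label{thm:power}
For a constant $C_{\mathcal A}$ depending only on $\mathcal A$, and all
$\mu\in\R^n$,
\begin{align}\label{eq:power}
\abs{\E_\mu\Psi(Y)-\Delta(w)}\le2\,\err+C_{\mathcal A}\,\mathscr L(\varepsilon).
\end{align}
Hence the size is within $2\,\err$ of $\alpha$. Along a sequence of problems with
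$\err\to0$ and $\varepsilon\to0$, the power tends to $\beta\in[0,1]$ exactly when
all limit points of $w$ in $[-\infty,\infty]$ lie in $\Delta^{-1}(\beta)$. For
$\beta=1$, this set is contained in $\{\pm\infty\}$.
\end{theorem}

\section{Proofs of results in Section \ref{sec:theory}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:general}}\label{sec:proof_general}

With $M_t=G_t(B_t)$ as in \eqref{eq:M}, let
$\Gamma_t\equiv\iprod{M_t}{\nabla f(\xi)}$. Given $B_t$, this variable has mean
$\norm{M_t}^2$ and is an $L\norm{M_t}$-Lipschitz function of
$B_1-B_t\sim\mathcal N(0,(1-t)I)$. Also, $G_t$ is an average of $L$-Lipschitz
maps, so the gradient of $\norm{G_t}^2$ has norm at most $2L\norm{G_t}$. Applying
the Poincar\'e inequality to both terms in the law of total variance gives
\begin{align}\label{eq:key}
\var\Gamma_t&=\E\var(\Gamma_t\mid B_t)+\var\big(\norm{M_t}^2\big)\nonumber\\
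&\le(1-t)L^2\,\E\norm{M_t}^2+4tL^2\,\E\norm{M_t}^2\le4L^2\,\E\norm{M_t}^2.
\end{align}

Let $W\equiv(f(\xi)-\E f(\xi))/\sigma$, and take $h,\psi$ as in Lemma
\ref{lem:stein}. Using \eqref{eq:cov} with $g(\xi)=\psi(W)$ and with $g(\xi)=W$,
we find
\begin{align*}
\E[W\psi(W)]=\frac1{\sigma^2}\int_0^1\E[\psi'(W)\Gamma_t]\dd t,
\qquad1=\frac1{\sigma^2}\int_0^1\E\Gamma_t\dd t.
\end{align*}
Since $\E h(W)-\E h(Z)=\E\psi'(W)-\E[W\psi(W)]$ and $\abs{\psi'}\le1$, it follows
from \eqref{eq:key} that
\begin{align*}
\abs{\E h(W)-\E h(Z)}
=\frac1{\sigma^2}\bigg\lvert\int_0^1\cov\big(\psi'(W),\Gamma_t\big)\dd t\bigg\rvert
\le\frac{2L}{\sigma^2}\int_0^1\sqrt{\E\norm{M_t}^2}\dd t.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:var}, the last integral is at
most $\sigma$.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

By Lemma \ref{lem:grad}, Proposition \ref{prop:general} applies to
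$f=T(\mu+\cdot)$ with $L=2$. This is \eqref{eq:main}.

Now take $\mu=\mu_0$ and drop the subscripts, so that
$\nabla f(\xi)=2(\hat\mu-\mu_0)$. Then $\E M_t=2(\E\hat\mu-\mu_0)$, and
integration by parts in $B_t$ gives
$\E[M_tB_t^\top]=\E[\nabla f(\xi)B_t^\top]=2t\,\E J_{\hat\mu}$. The constant $1$
and the coordinates of $B_t/\sqrt t$ are orthonormal, so Bessel's inequality for
each coordinate of $M_t$ yields
\begin{align*}
\E\norm{M_t}^2\ge4\norm{\E\hat\mu-\mu_0}^2+4t\norm{\E J_{\hat\mu}}_F^2.
\end{align*}
Inserting this in \eqref{eq:var}, we obtain
\begin{align*}
4\norm{\E\hat\mu-\mu_0}^2+2\norm{\E J_{\hat\mu}}_F^2
\le\sigma^2\le4\,\E\norm{\hat\mu-\mu_0}^2.
\end{align*}
Writing $4/\sigma=4\sigma/\sigma^2$ and using these two bounds proves
\eqref{eq:compare}.\qed

\subsection{Proof of Theorem \ref{thm:power}}\label{sec:proof_power}

We use Gaussian concentration \cite[Theorem 5.6]{BLM}: if $F$ is
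$\ell$-Lipschitz and $u>0$, then
$\Prob(\abs{F(\xi)-\E F(\xi)}>u)\le2e^{-u^2/(2\ell^2)}$.

For $\mu=\mu_0$, \eqref{eq:power} follows from the definition of $\err$. Let
$\mu\ne\mu_0$ and $\eta\equiv3\mathscr L(\varepsilon)$. Taking
$C_{\mathcal A}\ge6$, we may assume $\eta\le1/2$, and hence $\varepsilon<1$. Put
\begin{align*}
W_\mu\equiv\frac{T(\mu+\xi)-m_{\mu_0}}{\sigma_{\mu_0}},\qquad
R\equiv W_\mu-W_{\mu_0}-w,\qquad D\equiv1\vee\abs w.
\end{align*}
The variable $R$ is centered, and by Lemma \ref{lem:grad} it is Lipschitz in
$\xi$ with constant $2\norm{\mu-\mu_0}/\sigma_{\mu_0}=2\varepsilon D$. Therefore
$\Prob(\abs R>\eta D)\le2e^{-\eta^2/(8\varepsilon^2)}\le2\varepsilon\le\eta$.

Let $a$ be a finite endpoint of $\mathcal A$. Both $\Prob(W_\mu<a)$ and
$\Prob(W_\mu\le a)$ lie between $\Phi(a-w-\eta D)-\err-\eta$ and
$\Phi(a-w+\eta D)+\err+\eta$. If $\abs{x-(a-w)}\le D/2$, then
$D\le1+2\abs a+2\abs x$, so $D\varphi(x)\le1+\abs a$. By the mean value theorem,
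both probabilities are within $\err+(2+\abs a)\eta$ of $\Phi(a-w)$. Summing over
the at most two finite endpoints gives \eqref{eq:power}.

The remaining claims hold because $\Delta(0)=\alpha$, $\Delta<1$ on $\R$, and
$\Delta$ extends continuously to the compact interval $[-\infty,\infty]$.\qed

\end{document}
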